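\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture $C_\eta$}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ww}{\mathfrak w}
\newcommand{\DD}{\mathfrak D}
\newcommand{\Norm}{\mathfrak N}
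\newcommand{\kk}{\mathbf k}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{Densities of Ramified Primes for Arbitrary Galois Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a totally real Galois number field of odd narrow class number. Each odd prime $p$ that splits completely in $K$ determines a multiquadratic extension $K(p)/K$ ramified above $p$. Chan, McMeekin and Milovic studied how often $p$ has residue degree $1$ in $K(p)$ when $K$ is cyclic of odd degree and $2$ is inert. Beyond the cubic case they assumed a conjecture on short character sums. Under that conjecture we determine the density for every $K$, with no restriction on the Galois group, the parity of the degree or the prime $2$. In degree at most $5$ we remove the conjecture. In particular, the density is $3/64$ for every such quintic field, unconditionally.
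\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $n$, with ring of integers $\OO$. We impose two conditions throughout:
\begin{enumerate}
\item[(P1)] $K$ is totally real and Galois over $\QQ$, with group $G$;
\item[(P2)] the narrow class number $h$ of $K$ is odd.
\end{enumerate}
For each odd prime ideal $\pp$ there is then exactly one quadratic extension $K(\pp)/K$ unramified at all finite primes other than $\pp$. For an odd rational prime $p$ that splits completely in $K$, write $K(p)$ for the compositum of the $K(\pp)$ with $\pp\mid p$. The prime $p$ has ramification index $2$ in $K(p)$, and its residue degree $f_{K(p)/\QQ}(p)$ is $1$ or $2$.

The residue degree is decided by the spins $\spin(\pp,\sigma)$, $\sigma\in G\setminus\{1\}$, of Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}. Those authors showed that the spin attached to a generator of a cyclic group of order at least $3$ oscillates, and Koymans and Milovic \cite{KM} did the same for products of spins no two of which belong to inverse automorphisms. Building on McMeekin \cite{McM}, Chan, McMeekin and Milovic \cite{CMM} used this to give a formula for the density of primes with $f_{K(p)/\QQ}(p)=1$, assuming that $G$ is cyclic, $n$ is odd and $2$ is inert. For $n>3$ all of these results depend on the conjecture below, as does the recent application of spins in \cite{FU}.

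We have two aims. The first is to remove the three algebraic restrictions of \cite{CMM}, a problem raised there. The second is to remove the conjecture in the first case left conditional there, $n=5$, where two independent spins must be controlled at once.

For sets of primes $A\subseteq B$, let $d(A|B)$ be the natural density of $A$ relative to $B$. Put
\[
\begin{array}{ll}
S=\{p\text{ odd}: p\text{ splits completely in }K\},& S_\pm=\{p\in S:p\equiv\pm1\bmod4\},\\[2pt]
F=\{p\in S:f_{K(p)/\QQ}(p)=1\},& F_\pm=F\cap S_\pm.
\end{array}
\]
Let $2m$ be the number of elements of $G$ of order at least $3$, and let $t$ be the number of prime ideals of $K$ of even ramification index over $\QQ$. We identify $u\in\FF_2[G]$ with its support and put $u^*=\sum_{g\in u}g^{-1}$. For an involution $\tau\in G$, let $Q_\tau(u)\in\FF_2$ be the parity of the number of cosets $\{g,g\tau\}$ contained in $u$. Call $u$ \emph{balanced} if $Q_\tau(u)=0$ for each involution $\tau$ lying in no inertia group, and $Q_\tau(u)=Q_{\tau'}(u)$ for any two involutions lying in the same inertia group. Finally, set
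\[
s_+=\#\{u\text{ balanced}:u^*u=0\},\qquad s_-=\#\{u\text{ balanced}:u^*u=1\}.
\]
Both numbers are positive, since $0$ and $1$ are balanced.

\begin{conj}[\cite{FIMR,CMM}]
There is $\delta=\delta(\eta)>0$ with the following property. If $\chi$ is a real non-principal character of conductor at most $Q$, then its sum over any interval of length at most $Q^\eta$ is $O_{\eta,\epsilon}(Q^{\eta(1-\delta)+\epsilon})$.
\end{conj}

Burgess \cite{Bur} proved this for $\eta>1/4$. Our main results are the following.

\begin{thm}\label{thm:general}
Let $K$ satisfy (P1) and (P2). If $m>0$, assume Conjecture~$C_\eta$ for $\eta=1/(mn)$. Then
\begin{equation}\label{eq:main}
d(F_\pm|S_\pm)=\frac{s_\pm}{2^{n-1+m+t}}\qquad\text{and}\qquad d(F|S)=\frac{s_++s_-}{2^{n+m+t}}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:five}
Let $K$ satisfy (P1) and (P2), and suppose that $2\le n\le5$. Then \eqref{eq:main} holds unconditionally, with the values in Table~\ref{tab}.
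\end{thm}

\begin{table}[h]
\caption{The unconditional densities of Theorem~\ref{thm:five}.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{c|c|c|c|c|c}
G&(m,t)&(s_+,s_-)&d(F_+|S_+)&d(F_-|S_-)&d(F|S)\\\hline
\ZZ/2&(0,1)&(2,2)&1/2&1/2&1/2\\
\ZZ/3&(1,0)&(1,3)&1/8&3/8&1/4\\
\ZZ/4&(1,1)&(4,8)&1/8&1/4&3/16\\
(\ZZ/2)^2&(0,2)&(6,4)&3/16&1/8&5/32\\
\ZZ/5&(2,0)&(1,5)&1/64&5/64&3/64
\end{array}
\]
\end{table}

For odd $n$ we have $t=0$ and $m=(n-1)/2$, and every $u$ is balanced. The densities then depend only on $G$, and our value of $\eta$ is that of \cite{CMM}. For cyclic $G$ of odd order, Proposition~\ref{prop:cyclic} evaluates $s_\pm$ and corrects the closed formulas in the May 2020 version of \cite{CMM}; the first discrepancy is at $n=15$.

In the quintic case \cite{CMM} requires Conjecture~$C_{1/10}$, which is far outside the range of Burgess's bound. We prove no case of the conjecture. Instead we rearrange the sums of type I so that only moduli with a very large smooth factor occur; see Section~\ref{sec:small}. We have not been able to remove the conjecture when $n\ge6$ and $m>0$.

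The five rows of the table are realized by $\QQ(\sqrt5)$, $\QQ(\zeta_7)^+$, $\QQ(\zeta_{16})^+$, $\QQ(\sqrt2,\sqrt5)$ and $\QQ(\zeta_{11})^+$.

\section{Signatures and Spins}

\begin{lem}\label{lem:cft}
Let $k$ be a totally real field of odd narrow class number. Then each signature is that of exactly one class in $\OO_k^\times/(\OO_k^\times)^2$. Moreover, each continuous quadratic character of $\prod_{v\nmid\infty}\OO_v^\times$ is the restriction of exactly one quadratic idele class character.
\end{lem}

\begin{proof}
The cokernel of the signature map on units is a $2$-group inside the narrow class group, so the map is onto. By Dirichlet's unit theorem its kernel consists of the squares. A quadratic character of $\prod\OO_v^\times$ is therefore trivial on totally positive units. It thus descends to the image of $\prod\OO_v^\times$ in $\mathbb A_k^\times/k^\times k_\infty^{+}$. This image has odd index, so the character has a unique quadratic extension.
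\end{proof}

This gives the existence and uniqueness of $K(\pp)$, and shows that $\pp$ ramifies in it. Since $h$ is odd, $K(\pp)=K(\sqrt\pi)$ for a generator $\pi$ of $\pp^h$, unique up to squares. We fix an embedding $K\subset\RR$ and record the signature of $\pi$ as
\[
u(\pp)=\sum_{g\in G,\ g\pi<0}g\in\FF_2[G].
\]
For a prime $\qq\ne\pp$, possibly even, let $\chi_\pp(\qq)$ be $1$ or $-1$ according as $\qq$ is split or inert in $K(\pp)$. If $\lambda_\qq$ is a totally positive generator of $\qq^h$, the product formula for the Hilbert symbols $(\lambda_\qq,\pi)_v$ gives
\begin{equation}\label{eq:rec}
\chi_\pp(\qq)=\leg{\lambda_\qq}{\pp}.
\end{equation}
As in \cite{CMM}, the spin of an odd ideal $\aaa$ is $\spin(\aaa,\sigma)=\leg{\alpha}{\sigma\aaa}$, where $\alpha$ is a totally positive generator of $\aaa^h$. For the rest of this section $\pp$ lies above some $p\in S$. By \eqref{eq:rec},
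\begin{equation}\label{eq:spin}
\spin(\pp,\sigma)=\chi_{\sigma\pp}(\pp)=\leg{\sigma\pi}{\pp}\qquad(\sigma\ne1).
\end{equation}

\subsection{Inverse automorphisms}
Part (i) below is from \cite{CMM}. Part (iii) is the spin relation of \cite[Lemma 11.1]{FIMR}, written at the infinite places instead of the places above $2$. This is why the splitting of $2$ plays no role.

\begin{lem}\label{lem:spin}
The following hold.
\begin{enumerate}
\item We have $p\in F$ if and only if $\spin(\pp,\sigma)=1$ for all $\sigma\neq1$.
\item For each unit $\varepsilon$ we have $\leg{\varepsilon}{\pp}=\prod_{g\in u(\pp)}\operatorname{sgn}(g\varepsilon)$. In particular, $p\equiv(-1)^{\#u(\pp)}\bmod4$.
\item For $\sigma\ne1$, we have $\spin(\pp,\sigma)=\spin(\pp,\sigma^{-1})$ if and only if the coefficient of $\sigma$ in $u(\pp)^*u(\pp)$ is $0$.
\end{enumerate}
\end{lem}

\begin{proof}
The completion of $K(p)$ above $\pp$ is generated over $\QQ_p$ by $\sqrt\pi$, where $\pi$ has odd valuation, and by the square roots of the local units $\sigma\pi$, $\sigma\ne1$. With \eqref{eq:spin} this gives (i). Parts (ii) and (iii) are the product formulas for $(\varepsilon,\pi)_v$ and $(\pi,\sigma\pi)_v$. Here we use that units are norms from unramified extensions, and that the coefficient in (iii) counts the $g$ with $g\pi<0$ and $g\sigma\pi<0$.
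\end{proof}

\subsection{Involutions}
Let $\tau\in G$ be an involution, let $k$ be its fixed field, and write $K=k(\sqrt d)$.

\begin{lem}\label{lem:genus}
At most one prime ramifies in $K/k$, and $d$ has odd valuation at such a prime.
\end{lem}

\begin{proof}
Suppose that $v$ ramifies. Then $K$ is linearly disjoint from the narrow Hilbert class field of $k$, so $k$ has odd narrow class number. By Lemma~\ref{lem:cft} there is a quadratic extension $k'/k$, unramified at all other finite primes, whose character agrees with that of $K/k$ on $\OO_v^\times$. No finite prime ramifies in $k'K/K$, so $k'=K$. If $\ord_vd$ were even, then $(d)$ would be the square of an ideal. An odd power of $d$ would then be a square times a totally positive unit, hence a square, which is absurd.
\end{proof}

So $\tau$ lies in the inertia group of at most one prime of $K$. If there is such a prime we call it $\ww_\tau$. It is known that involution spins are governed by the Chebotarev Density Theorem; see \cite[Section 12]{FIMR} and \cite[Section 8]{MS}. We need an exact formula that is free of congruence conditions on $\pp$.

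\begin{prop}\label{prop:inv}
We have $\spin(\pp,\tau)=(-1)^{Q_\tau(u(\pp))}\chi_\pp(\ww_\tau)$, where the last factor is omitted if $\tau$ lies in no inertia group.
\end{prop}

\begin{proof}
In this proof $\tr$ and $N$ are taken from $K$ to $k$. For a place $v$ of $k$ and $x\in(K\otimes k_v)^\times$, let $\epsilon_v(x)$ be the Hasse invariant of the binary form $y\mapsto\tr(xy^2)$. It depends only on the square class of $x$. If $\tr x\ne0$, the form is $\langle\tr x,\ d\,Nx\tr x\rangle$, so
\[
\epsilon_v(x)=(\tr x,-d\,Nx)_v,\qquad \epsilon_v(1)=(2,d)_v.
\]
Put $c_v=\epsilon_v(\pi)\epsilon_v(1)$, so that $\prod_vc_v=1$.

If $v$ splits in $K$, then $c_v=(\pi,\tau\pi)_w$ for either $w\mid v$. Hence the real places contribute $(-1)^{Q_\tau(u(\pp))}$, the place below $\pp$ contributes $\spin(\pp,\tau)$, and the other split places contribute $1$.

Now let $w$ be the only place above $v$. If $\chi_\pp(w)=1$, then $\pi$ is a square in $K_w$ and $c_v=1$. Otherwise $\pi$ lies in the unramified non-square class of $K_w$, and there are three cases.

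If $v$ ramifies, this class contains the unramified non-square $x$ of $k_v$. Then $c_v=(x,-d)_v=(-1)^{\ord_vd}=-1$ by Lemma~\ref{lem:genus}.

If $v$ is inert and odd, both forms are unimodular and $c_v=1$.

If $v$ is inert and even, the class contains $x=1+4y$, where the residue of $y$ has absolute trace $1$. The residue of $y_0=\tr y$ also has absolute trace $1$, so $Nx$ lies in the square class of $d$. Since $\tr x=2(1+2y_0)$, we get $c_v=(1+2y_0,-1)_v(2,d)_v$. With $e=\ord_v2$ we have $(2,d)_v=(-1)^e$ and
\[
(1+2y_0,-1)_v=\big(N_{k_v/\QQ_2}(1+2y_0),-1\big)_2=(-1)^{\tr_{k_v/\QQ_2}y_0}=(-1)^e.
\]
Thus $c_v=1$, and the product formula gives the result.
\end{proof}

\section{The Conditions Governed by a Fixed Field}

Let $R$ be the set of $p\in S$ for which $\spin(\pp,\sigma)=\spin(\pp,\sigma^{-1})$ for all $\sigma\neq1$ and $\spin(\pp,\tau)=1$ for all involutions $\tau$. This does not depend on the choice of $\pp\mid p$, because $\spin(g\pp,g\sigma g^{-1})=\spin(\pp,\sigma)$. Put $R_\pm=R\cap S_\pm$.

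\begin{prop}\label{prop:cheb}
We have $d(R_\pm|S_\pm)=s_\pm/2^{n-1+t}$. On primes $\pp$ above $S$, the indicator function of $R_\pm$ is a finite linear combination of symbols $\leg{\xi}{\pp}$ with fixed non-zero $\xi\in\OO$.
\end{prop}

\begin{proof}
The primes $\ww_\tau$ are exactly the $t$ primes $\ww$ of even ramification index. Adjoining to $K$ the square roots of all units and of the $\lambda_\ww$ gives an extension of degree $2^{n+t}$. By Lemmas~\ref{lem:cft} and \ref{lem:spin}(ii) and by \eqref{eq:rec}, the Frobenius of $\pp$ in this extension corresponds bijectively to
\[
\big(u(\pp),(\chi_\pp(\ww))_\ww\big)\in\FF_2[G]\times\{\pm1\}^t.
\]
By the Chebotarev Density Theorem this pair is equidistributed.

The coefficient of $1$ in $u^*u$ is the parity of $\#u$. By Lemma~\ref{lem:spin} and Proposition~\ref{prop:inv}, membership of $p$ in $R_+$ (respectively $R_-$) therefore means that $u(\pp)^*u(\pp)$ is $0$ (respectively $1$), that $u(\pp)$ is balanced, and that each $\chi_\pp(\ww)$ has the one value dictated by $u(\pp)$. This leaves $s_\pm$ of the $2^{n+t}$ possibilities, and $d(S_\pm|S)=1/2$.
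\end{proof}

\begin{prop}\label{prop:cyclic}
Let $G$ be cyclic of odd order $n$. For $1<k\mid n$, let $d_k$ be the order of $2$ modulo $k$. Let $\mathcal K$ be the set of such $k$ for which $-1$ is a power of $2$ modulo $k$, and let $\mathcal K'$ be the set of the others. Then
\[
s_+=\prod_{k\in\mathcal K'}(2^{d_k+1}-1)^{\frac{\phi(k)}{2d_k}},\qquad
s_-=\prod_{k\in\mathcal K}(2^{d_k/2}+1)^{\frac{\phi(k)}{d_k}}\prod_{k\in\mathcal K'}(2^{d_k}-1)^{\frac{\phi(k)}{2d_k}}.
\]
\end{prop}

\begin{proof}
The algebra $\FF_2[G]$ is the product of $\FF_2$ and, for each $k$, of $\phi(k)/d_k$ fields with $2^{d_k}$ elements. For $k\in\mathcal K$, the map $*$ acts on each of these fields as the automorphism of order $2$. There $u^*u=0$ has one solution and $u^*u=1$ has $2^{d_k/2}+1$. For $k\in\mathcal K'$, the map $*$ swaps the fields in pairs, and the equations become $xy=0$ and $xy=1$.
\end{proof}

For $n=15$ this gives $(s_+,s_-)=(31,225)$, in place of the values $(1,375)$ in \cite{CMM}. The count there takes $k\in\mathcal K$ to be equivalent to $d_k$ being even, which fails for $k=15$. The formula for $s_+$ also differs for some primes, such as $n=31$.

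\section{Products of Spins}\label{sec:joint}

Fix a non-empty set $\Sigma\subset G$ with $\Sigma\cap\Sigma^{-1}=\emptyset$. For odd totally positive $\alpha\in\OO$ put
\[
f(\alpha)=\prod_{\rho\in\Sigma}\leg{\alpha}{\rho\alpha}.
\]
Choose an integral basis $1=\omega_1,\dots,\omega_n$, let $|\cdot|$ be the Euclidean norm in these coordinates, and put $\MM=\ZZ\omega_2+\dots+\ZZ\omega_n$. The letter $c$ denotes a small positive constant that may change from line to line. All constants may depend on $K$. For large $Y$ we write
\[
L=\log Y,\qquad z=\exp(\sqrt L).
\]
A \emph{cell} of modulus $r\le z$ is the intersection of a class modulo $r\OO$ with a box whose sides are parallel to the axes. We aim to prove that
\begin{equation}\label{eq:I}
\sum_{\alpha\in\CC}f(\alpha)\ll Y^nz^{-c}
\end{equation}
for all cells $\CC$ with $8\mid r$ that consist of odd totally positive elements with $|\alpha|\le Y$.

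\subsection{The sieve}
The next argument follows \cite{FI,FIMR,KM}, with the treatment of the class group from \cite{CMM}. We include it because \eqref{eq:I} saves less than a power of $Y$.

\begin{prop}\label{prop:sieve}
If \eqref{eq:I} holds, then for each fixed non-zero $\xi\in\OO$,
\[
\sum_{\Norm\pp\le X,\ \pp\nmid2}\leg{\xi}{\pp}\prod_{\rho\in\Sigma}\spin(\pp,\rho)\ll X\exp(-c\sqrt{\log X}).
\]
\end{prop}

\begin{proof}
Choose completely split primes $\cc\nmid2\xi$ whose squares represent the ideal classes. Let $s(\aaa)=\leg{\xi}{\aaa}\prod_\rho\spin(\aaa,\rho)$ if $\aaa$ is prime to $2\prod\Norm\cc$, and $s(\aaa)=0$ otherwise.

\emph{Sums of type I.} Write $\aaa\cc^2=(\alpha)$, with $\alpha$ totally positive and in the usual fundamental cone for the totally positive units. Then $s(\aaa)$ is $f(\alpha)$ times a function of $\alpha$ with a fixed period. The condition $\Norm\aaa\le X'\le X$ cuts out a region of size $Y\asymp X^{1/n}$ with Lipschitz boundary. Cover it by cubes of side $Yz^{-c'}$ with $c'$ small, discard those meeting the boundary, and split into residue classes. For $\Delta=\exp(c''\sqrt{\log X})$ with $c''$ small, \eqref{eq:I} gives
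\[
\sum_{\Norm\aaa\le X',\ \mm\mid\aaa}s(\aaa)\ll X\Delta^{-3}\qquad(\Norm\mm\le\Delta^2).
\]

\emph{Sums of type II.} Let $\alpha,\beta$ be totally positive generators of $\aaa^h,\bb^h$, and put $[\aaa,\bb]=\prod_{\rho\in\Sigma\cup\Sigma^{-1}}\leg{\rho\beta}{\aaa}$. This symbol is multiplicative in each variable. By quadratic reciprocity,
\[
s(\aaa\bb)=\pm s(\aaa)s(\bb)[\aaa,\bb],
\]
with a sign depending only on $\alpha,\beta$ modulo $8$. Also $[\,\cdot\,,\bb]$ is a narrow ray class character modulo $8\Norm\bb$, and it is non-trivial unless $\Norm\bb$ is squarefull. In the non-trivial case its sum over $\Norm\aaa\le A$ is $O(A^{1-1/n}\Norm\bb^{O(1)})$.

Let $\mathcal S=\sum v_\aaa w_\bb[\aaa,\bb]$ be a sum over $\Norm\aaa\le A$ and $\Norm\bb\le B\le A$, with bounded coefficients. Cauchy's inequality gives
\[
|\mathcal S|^2\ll A^2B^{1+\epsilon}+A^{2-1/n}B^{O(1)}.
\]
So $\mathcal S\ll AB^{3/4}$ if $A\ge B^C$, for a suitable integer $C$. If $A<B^C$, then H\"older's inequality, multiplicativity in $\aaa$ and the previous case give $|\mathcal S|^C\ll B^{C-1}A^{C+\epsilon}B^{3/4}$. Hence always
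\[
\sum_{\Norm\aaa\le A}\sum_{\Norm\bb\le B}v_\aaa w_\bb s(\aaa\bb)\ll AB\min(A,B)^{-c}.
\]

Now apply Vaughan's identity with both parameters equal to $\Delta$. In its bilinear term we discard the ideals with more than $\Delta^{c/10}$ divisors, and we separate the variables by using ranges of relative length $\Delta^{-c/10}$. The two estimates above then give the result.
\end{proof}

\subsection{Spins on a plane}
For $\beta\in\MM$ put
\[
D(\beta)=\prod_{\rho\in\Sigma}|\Norm(\beta-\rho\beta)|.
\]
If $D(\beta)\ne0$, let $\DD(\beta)$ be the odd part of the ideal $\prod_\rho(\beta-\rho\beta)$. The case $b=1$ of the following lemma underlies the type I estimates of \cite{FIMR,KM}.

\begin{lem}\label{lem:plane}
Suppose $D(\beta)\neq0$. Let $x=a+b\beta$ be odd and totally positive, where $a,b$ are coprime integers and $b>0$ is odd. Then
\[
f(x)=\pm\leg ab^{n|\Sigma|}\leg{x}{\DD(\beta)},
\]
where the sign depends only on $\beta$ and on $a,b$ modulo $8$.
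\end{lem}

\begin{proof}
We have $\leg{x}{\rho x}=\leg{b(\beta-\rho\beta)}{\rho x}$. Apply quadratic reciprocity, and use that $\rho x\equiv a\bmod b$ and $\rho x\equiv x\bmod(\beta-\rho\beta)$.
\end{proof}

The next lemma is a simple form of \cite[Lemmas 3.1 and 3.2]{KM}.

\begin{lem}\label{lem:generic}
Fix $\epsilon_0>0$. For all but $O(H^{n-1-c})$ of the $\beta\in\MM$ with $|\beta|\ll H$, we have $D(\beta)\ge H^{1/2}$ and the squarefull part of $D(\beta)$ is at most $H^{\epsilon_0}$. Here $c=c(\epsilon_0)>0$.
\end{lem}

\begin{proof}
Up to sign, $D$ is the product of the linear forms $\ell=g(1-\rho)$ with $g\in G$ and $\rho\in\Sigma$. No two are proportional, by the linear independence of automorphisms. The values of $\ell$ form a lattice of rank $d=n-n/\ord\rho\ge2n/3\ge2$, and each value is taken $O(H^{n-1-d})$ times. Only $O(H^{1/2+\epsilon})$ elements of size $O(H)$ have norm below $H^{1/2}$ in absolute value. This proves the first claim.

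If the squarefull part exceeds $H^{\epsilon_0}$, there is an ideal $\ee$ with $\Norm\ee\ge H^c$ such that either $\ee^2\mid\ell(\beta)$ for some $\ell$, or $\ee$ divides two different forms $\ell(\beta),\ell'(\beta)$. In the first case, distinct elements of $\ee^2$ are $\gg\Norm\ee^{2/n}$ apart. So there are $O(H^d\Norm\ee^{-4/3})$ non-zero values of $\ell(\beta)$, and we sum over $\ee$.

In the second case, choose a coordinate that occurs in $\ell$ and eliminate it. Then $\ee$ divides a fixed non-zero form in the other coordinates. This form vanishes for a proportion $O(1/H)$ of the $\beta$, and otherwise it leaves $O(H^\epsilon)$ choices of $\ee$. Each choice confines the eliminated coordinate to a class modulo an integer $\gg\Norm\ee^{1/n}$.
\end{proof}

\begin{prop}\label{prop:cond}
Conjecture $C_\eta$ with $\eta=1/(mn)$ implies \eqref{eq:I}.
\end{prop}

\begin{proof}
Write $\alpha=a+\beta$ and fix $\beta$. By Lemma~\ref{lem:generic} we may assume that $D(\beta)\ge Y^{1/2}$ and that its squarefull part $g$ is at most $Y^{\min(\delta,1/2)/2}$. Let $q$ be the product of the primes that divide $D(\beta)$ but not $rg$. Then $1<q\ll Y^{mn}$. By Lemma~\ref{lem:plane}, the sum over $a$ in a class modulo $rg$ is a constant of modulus at most $1$ times a sum of the Jacobi symbol modulo $q$ over an interval of length $O(Y)$. The whole sum over $a$ is therefore $O(rgY^{1-\delta+\epsilon})$.
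\end{proof}

\section{Sums of Type I in Small Degree}\label{sec:small}

\begin{thm}\label{thm:typeI}
Let $G=\langle\sigma\rangle$. Suppose that $3\le n\le5$ and $\Sigma=\{\sigma\}$, or that $n=5$ and $\Sigma=\{\sigma,\sigma^2\}$. Then \eqref{eq:I} holds.
\end{thm}

The main case is $|\Sigma|=2$; the other uses only the easier parts of the argument. Our parameters are
\[
T=Y^{1/10^4},\qquad B=T^{13/10},\qquad H=YT/B,\qquad k=10^7,\qquad Z=H^{1/k}.
\]
Thus $Z^{1000}\le T$ and $z=Z^{o(1)}$. We will write $\alpha$ in many ways as
\[
\alpha=(a+b\beta)/\gamma,\qquad |\gamma|\asymp T,\quad b\asymp B,\quad \beta\in\MM,\quad|\beta|\ll H.
\]
In the main case the modulus $D(\beta)$ has size $H^{10}$. In Section~\ref{ss:weight} we construct a well-distributed weight on those $\beta$ for which all but $H^4Z^2$ of the modulus is smooth. In Section~\ref{ss:sample} we show that inserting this weight hardly changes the sum of any bounded function of $\alpha$; this uses $B^3<T^4$. In Section~\ref{ss:char} we remove the smooth part of the modulus by differencing and apply Burgess's method to the rest; this uses $B^4>T^5$.

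\subsection{A weight on smooth moduli}\label{ss:weight}

\begin{prop}\label{prop:weight}
There is a function $w$ on $\MM$ with the following properties for $|\beta|\ll H$.
\begin{enumerate}
\item We have $0\le w(\beta)\ll L^{O(1)}$.
\item If $w(\beta)\ne0$, then $D(\beta)$ has a squarefree divisor $D_0$ all of whose prime factors satisfy $Z<p\ll Z$. Here $D_0\gg H^{n-1}/Z$ if $|\Sigma|=1$, and $D_0\gg H^6/Z^2$ if $|\Sigma|=2$.
\item The sum of $w(\beta)-1$ over the $\beta$ in a convex subset of $\{|\beta|\ll H\}$ and in a class modulo $r\le z$ is $O(H^{n-1}/z)$.
\end{enumerate}
\end{prop}

We start with a lattice point estimate in the manner of Daniel \cite{Dan}.

\begin{lem}\label{lem:level}
Let $\Lambda\subset\OO$ be a lattice of rank $d\ge2$ and covolume $\Delta\le H$, and let $1\le N\le H^5$. Let $(\Lambda_i)$ be a family of $O(N)$ sublattices whose indices are $O(N)$ and prime to $r$. Suppose that each non-zero vector of length $H^{O(1)}$ lies in $O(1)$ of them. Let $\mathcal E$ be the set of non-zero points of $\Lambda$ in a class modulo $r\Lambda$ and in a convex set $\Omega\subset\Lambda\otimes\RR$ of diameter $O(V)$. Then
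\[
\sum_i\left|\#(\mathcal E\cap\Lambda_i)-\frac{\vol\Omega}{r^d\Delta[\Lambda:\Lambda_i]}\right|\ll V^{d-1}\left(\frac{(N\Delta)^{1/d}}{\Delta}+L\right)+N.
\]
\end{lem}

\begin{proof}
The $i$th term is $O(1+(V/|x_i|)^{d-1})$, where $x_i$ is a shortest non-zero vector of $\Lambda_i$. By Minkowski's theorem $|x_i|\ll(N\Delta)^{1/d}$. Each vector occurs $O(1)$ times as an $x_i$, and $\Lambda$ has $O(X^d/\Delta+X^{d-1})$ vectors of length at most $X$ for $X\geq1$. Now sum dyadically.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
For $1\le j\le6k$, let $\mathcal P_j$ be the set of principal prime ideals of degree one with norm in $(2^jZ,2^{j+1}Z]$. For a set $I$ of indices and $0\neq x\in\OO$ put
\[
w_I(x)=\prod_{j\in I}\frac1{\#\mathcal P_j}\sum_{\pp\in\mathcal P_j,\ \pp\mid x}\Norm\pp,
\]
and put $w_I(0)=0$. For $x\ne 0$, this is the average of $\Norm\dd\cdot\ONE_{\dd\mid x}$ over a set of $\gg Z^{|I|}L^{-|I|}$ ideals $\dd$ of norm $\asymp Z^{|I|}$. An element of size $H^{O(1)}$ has $O(1)$ prime factors of norm above $Z$, so $w_I(x)\ll L^{O(1)}$ for such $x$.

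Write $\delta=\beta-\sigma\beta$, so that $\beta-\sigma^2\beta=\delta+\sigma\delta$. Take disjoint sets $I,J,J'$ of sizes $(n-1)k-1$, $k$ and $k-1$, and define
\[
w(\beta)=\begin{cases}w_I(\delta)&\text{if }|\Sigma|=1,\\ w_I(\delta)w_J(\delta)w_{J'}(\delta+\sigma\delta)&\text{if }|\Sigma|=2.\end{cases}
\]
Properties (i) and (ii) are clear. The map $\beta\mapsto\delta$ embeds $\MM$ with finite index in the lattice $\OO^0$ of elements of trace zero. For (iii) it is thus enough to sum over a set $\mathcal E$ consisting of the non-zero $\delta\in\OO^0$ in a convex set of size $O(H)$ and in a class modulo $r\ll z$. We treat in turn the three terms of
\[
w_Iw_Jw_{J'}-1=(w_I-1)+w_I(w_J-1)+w_Iw_J(w_{J'}-1).
\]

\emph{The first term.} The lattice $\OO^0\cap\dd$ has index $\Norm\dd$ in $\OO^0$. Lemma~\ref{lem:level} with $N=H^{n-1}/Z$ gives
\[
\sum_{\mathcal E}(w_I-1)\ll H^{n-1}Z^{-1/(n-1)}L^{O(1)}.
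\]
This settles the case $|\Sigma|=1$. From now on $n=5$.

\emph{The second term.} At a cost of $O(H^4/z)$, replace the indicator function of $\mathcal E$ by the restriction to $\OO^0$ of $\varphi(\delta)=\Phi(\delta/H)\ONE_{\delta\equiv\delta_0\bmod r}$. Here $\Phi$ is smooth on $\OO\otimes\RR$, has bounded support, and has $j$th derivatives $O_j(z^{2j})$. We must bound $\int_0^1\mathcal S(\vartheta)\,d\vartheta$, where
\[
\mathcal S(\vartheta)=\sum_{\delta\in\OO}w_I(\delta)(w_J(\delta)-1)\varphi(\delta)e^{2\pi i\vartheta\tr\delta}.
\]
Write $r\vartheta=a/q+\xi$ with $(a,q)=1$, $q\le H^{1/2}$ and $|\xi|\le q^{-1}H^{-1/2}$. Put $q'=q(1+H|\xi|)$. The set of $\vartheta$ with $q'\le Q$ has measure $O(Q^2/H)$.

Suppose $q'\le Z^{1/20}$. Each ideal $\dd$ occurring in $w_I$ or $w_{I\cup J}$ is prime to $rq$ and has a basis of length $O(HZ^{-1/5})$. By Poisson summation in each class modulo $rq$, the sum of $\Norm\dd\cdot\varphi(\delta)e^{2\pi i\vartheta\tr\delta}$ over $\delta\in\dd$ is independent of $\dd$ up to $O(1)$. Allowing for $\delta=0$, we get $\mathcal S(\vartheta)\ll H^5/Z$. These $\vartheta$ contribute $O(H^4Z^{-9/10})$.

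For the other $\vartheta$, expand $5k/2$ of the factors of $w_I$. This writes $\delta=\lambda\mu$, where all conjugates of $\lambda$ have size $\asymp H^{1/2}$, with separate coefficients $O(L^{O(1)})$ on $\lambda$ and $\mu$. Apply Cauchy's inequality in $\mu$, and then Poisson summation in each class of $\mu$ modulo $r$. A pair $\lambda,\lambda'$ contributes negligibly unless each of the five integers $j=\tr((\lambda-\lambda')\omega_i)$ satisfies
\[
|j|\ll H^{1/2},\qquad\|r\vartheta j\|\le H^{-1/2+\epsilon}.
\]
Such $j$ lie in $O(H^\epsilon)$ classes modulo $q$, and each class contains $O(H^{1/2+\epsilon}/q')$ of them. Hence $\mathcal S(\vartheta)\ll H^{5+O(\epsilon)}q'^{-5/2}$. These $\vartheta$ contribute $O(H^{4+O(\epsilon)}Z^{-1/40})$.

\emph{The third term.} We use the dispersion method; see \cite{BHB,May} for related arguments with norm forms. Put $U=(HZ)^{1/5}$ and $V=H/U$. Expanding $w_I$ writes $\delta=\lambda\mu$, where $\mu$ generates $\dd$, all conjugates of $\mu$ have size $\asymp V$, and $0<|\lambda|\ll U$. Note that $w_J(\delta)=w_J(\lambda)$. Put $\ell_\lambda(\mu)=(1+\sigma)(\lambda\mu)$, which is non-zero for $\mu\ne0$. Since $H^8=V^5\cdot U^8V^3$, Cauchy's inequality in $\mu$ reduces us to showing that
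\begin{equation}\label{eq:disp}
\sum_{\lambda,\lambda'}\Bigg|\sum_{\substack{|\mu|\ll V\\ \lambda\mu,\,\lambda'\mu\in\mathcal E}}\big(w_{J'}(\ell_\lambda(\mu))-1\big)\big(w_{J'}(\ell_{\lambda'}(\mu))-1\big)\Bigg|\ll U^8V^3Z^{-c},
\end{equation}
where $\mu$ runs over a ball. We ignore factors $H^{o(1)}$ below. The inner sum is supported on the lattice $\Lambda=\{\mu:\tr\lambda\mu=\tr\lambda'\mu=0\}$. Let $\Delta$ be its covolume.

If $\lambda,\lambda'$ are multiples of one primitive vector $\lambda_0$, the inner sum has $O(V^4/|\lambda_0|)$ terms. Such pairs contribute $O(U^4V^4)=O(U^8V^3/Z)$.

For the other pairs, $\Lambda$ has rank $3$, and $\Delta\ll U^2$ is comparable to the covolume of the primitive plane lattice containing $\lambda,\lambda'$. As $U^2\le V$, the inner sum has $O(V^3/\Delta)$ terms. There are $O(\Delta^5)$ primitive plane lattices in $\ZZ^5$ of covolume $\asymp\Delta$ by \cite{Sch}, and each contains $O(U^4/\Delta^2)$ independent pairs. So the pairs with $\Delta\le U^2Z^{-1/10}$ contribute $O(U^8V^3Z^{-1/5})$, and we discard them.

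We also discard the pairs for which $\ell_\lambda$ or $\ell_{\lambda'}$ vanishes on $\Lambda$ modulo some $\pp\in\bigcup_j\mathcal P_j$. To count these, identify $\OO/p$ with $\FF_p^5$ by $x\mapsto(\sigma^ix\bmod\pp)_{i}$. If $\lambda,\lambda'$ have independent projections to the coordinates $i=2,3,4$, then $\Lambda/p$ is their annihilator. In that case $\ell_\lambda$ vanishes on it only if the other two coordinates of $\lambda$ vanish. So each $\pp$ excludes $O(U^{10}p^{-2})$ pairs. In total these pairs contribute $O(U^8V^3Z^{-9/10})$.

Next we check that $\ell_\lambda$ and $\sigma^j\ell_{\lambda'}$ are $K$-linearly independent on $\Lambda$ for every $j$. Put $y_i=\sigma^i(\lambda\mu)$ and $\theta_i=\sigma^i(\lambda'/\lambda)$. The $\theta_i$ are distinct and non-zero, because $K$ has prime degree. Suppose that, identically in the $y_i$,
\[
c_1\sum y_i+c_2\sum\theta_iy_i+c_3(y_0+y_1)+c_4(\theta_jy_j+\theta_{j+1}y_{j+1})=0.
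\]
Two of the three indices outside $\{j,j+1\}$ are both inside or both outside $\{0,1\}$. Comparing their coefficients gives $c_2=0$. An index outside both sets gives $c_1=0$, and then $c_3=c_4=0$.

A suitable $2\times2$ minor of the values of these two forms on a reduced basis of $\Lambda$ is therefore non-zero and of size $H^{O(1)}$. So the forms stay independent modulo all but $O(1)$ primes of norm above $Z$. For ideals $\mm,\mm'$ occurring in $w_{J'}$, let $\Lambda_{\mm,\mm'}\subset\Lambda$ be the sublattice defined by $\mm\mid\ell_\lambda(\mu)$ and $\mm'\mid\ell_{\lambda'}(\mu)$. Either condition alone has index $\Norm\mm$ or $\Norm\mm'$, respectively. Together they have index $\Norm(\mm\mm')$, except that a factor $p$ may be lost when one of $O(1)$ exceptional primes $p$ divides both norms. Hence the average of $\Norm(\mm\mm')/[\Lambda:\Lambda_{\mm,\mm'}]$ is $1+O(L^2/Z)$.

Now split $\mu$ into classes modulo $r\Lambda$, multiply out the product in \eqref{eq:disp}, and apply Lemma~\ref{lem:level} with $N=H^2/Z^2$. The four main terms cancel up to a relative error $O(L^2/Z)$. Since $N\Delta\ll V^3/Z$, the inner sum is $O(V^3Z^{-1/3}/\Delta)$. Summing over the $O(U^{10})$ pairs with $\Delta>U^2Z^{-1/10}$ proves \eqref{eq:disp}.
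\end{proof}

\subsection{Inserting the weight}\label{ss:sample}
For each degree-one prime ideal with norm in $(T^n,2T^n]$ in the trivial narrow ray class modulo $8$, choose a totally positive generator $\gamma\equiv1\bmod8$ with all conjugates $\asymp T$. Let $\Gamma$ be the set of these generators, so that $\#\Gamma\asymp T^n/L$, and put $\gamma^*=\Norm\gamma/\gamma$. Let $\mathcal B$ be the set of integers in $(B,2B]$ with no prime factor up to $z$.

We consider triples $\kappa=(\gamma,b,a)$ with $\gamma\in\Gamma$, $b\in\mathcal B$ and $a\in(\ZZ/b)^\times$. We give $\kappa$ probability $\varrho b^{-n}$, where the normalizing constant satisfies
\begin{equation}\label{eq:rho}
\varrho\ll T^{-n}B^{n-2}L^{O(1)},
\end{equation}
and write $\EE$ for the expectation over independent triples. Put
\[
C_\kappa=\{\alpha\in\OO:\gamma\alpha\equiv a\bmod b\},\qquad\nu_\kappa=b^n\ONE_{C_\kappa}.
\]
For $\alpha\in C_\kappa$ define $\beta_\kappa(\alpha)\in\MM$ by $\gamma\alpha\in\ZZ+b\beta_\kappa(\alpha)$. It is unchanged when $\alpha$ is translated by $b\gamma^*$. Write $\langle g\rangle=Y^{-n}\sum_{\alpha\in\OO}g(\alpha)$.

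\begin{prop}\label{prop:sample}
For every $g:\OO\to[-1,1]$ supported on $|\alpha|\le Y$,
\[
\langle g\rangle=\EE\,\langle g\,\nu_\kappa\,w(\beta_\kappa)\rangle+O(z^{-c}).
\]
\end{prop}

The proof uses Cauchy's inequality repeatedly to accumulate directions of invariance, an idea related to the concatenation theorems of Tao and Ziegler \cite{TZ}. We need to know that the sets $C_\kappa$ are nearly independent in pairs, and that the directions $\gamma^*$ are in general position.

\begin{lem}\label{lem:pairs}
Let $\overline{\nu_\kappa\nu_{\kappa'}}$ be the mean value of the periodic function $\nu_\kappa\nu_{\kappa'}$. Then
\[
\EE\,\ONE_{(b,b')>1}\big(1+\overline{\nu_\kappa\nu_{\kappa'}}\big)\ll z^{-1/2}.
\]
\end{lem}

\begin{proof}
A given value $e=(b,b')>1$ has probability $O(e^{-2}L^{O(1)})$, and it satisfies $z<e\le2B$. The mean value is $e^n$ if $a\gamma'\equiv a'\gamma\bmod e$, and $0$ otherwise. This congruence forces $\gamma'\in\ZZ\gamma+e\OO$, and then it determines $a'$ modulo $e$.

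The exterior product of any $j$ vectors of $\ZZ\gamma+e\OO$ is divisible by $e^{j-1}$. So the product of the first $j$ successive minima is $\gg e^{j-1}$, and the lattice has $O(T+T^ne^{1-n})$ points of length $O(T)$. Up to a factor $L^{O(1)}$, the expectation is therefore at most
\[
\sum_{z<e\le2B}e^{-2}\big(1+e^{n-1}T^{1-n}\big)\ll z^{-1}+B^{n-2}T^{1-n}\ll z^{-1}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:directions}
Let $\theta=z^{-1/10^4}$. With probability $1-O(z^{-c})$, independent $\gamma_1,\dots,\gamma_{2n}\in\Gamma$ satisfy $|\det(\gamma_1^*,\dots,\gamma_n^*)|\ge\theta T^{n(n-1)}$, and $\gamma_1^*,\dots,\gamma_{2n}^*$ generate a subgroup of $\OO$ of index at most $1/\theta$.
\end{lem}

\begin{proof}
At the cost of a factor $L^{O(1)}$ in the probability of failure, we may draw the $\gamma_i$ uniformly from a cube of side $\asymp T$. The determinant is a fixed non-zero integer polynomial $P$ in their coordinates, homogeneous of degree $n(n-1)$. We use three standard facts about such a polynomial.

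First, $|P|<\theta T^{\deg P}$ has probability $O(\theta^c)$. Second, $d\mid P$ has probability $O(\min(d,T)^{-c})$. For $d\le T$ this is the usual bound for the number of zeros modulo $d$; a larger $d$ has either a divisor in $(T^{1/2},T]$ or a prime factor above $T$. Third, the number of divisors of the non-zero values of $P$ has mean $L^{O(1)}$, by van der Corput's argument \cite{vdC}.

Let $P'=\det(\gamma_{n+1}^*,\dots,\gamma_{2n}^*)$. The index divides $(P,P')$. Summing the second fact for $P'$ over the divisors $d>1/\theta$ of $P\neq0$ shows that $(P,P')>1/\theta$ has probability $O(\theta^cL^{O(1)})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
We work with tuples $\kk=(\kappa_1,\dots,\kappa_j)$, $0\le j\le2n$, whose moduli $b_i$ are pairwise coprime. All quantities indexed by other tuples are set to $0$. Put $b_\kk=\prod b_i$ and $\nu_\kk=\prod\nu_{\kappa_i}$. The support $C_\kk$ of $\nu_\kk$ is one class modulo $b_\kk\le Y^{1/100}$.

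\emph{Step 1: restriction to a random class.} Let $\kk$ have length less than $2n$, and let $g_0$ be bounded and supported on $|\alpha|\ll Y$. Then
\begin{equation}\label{eq:bessel}
\EE_\kappa\ONE_{(b,b_\kk)=1}\big|\langle\nu_\kk(\nu_\kappa-1)g_0\rangle\big|\ll z^{-1/4}.
\end{equation}
To see this, replace the absolute values by signs and apply Cauchy's inequality in $\alpha$, with weight $\nu_\kk$, over a cube of side $O(Y)$. If $(b,b')=1$, the periodic function $\nu_\kk(\nu_\kappa-1)(\nu_{\kappa'}-1)$ has mean zero and contributes $O(Y^{-1/2})$. The other pairs are covered by Lemma~\ref{lem:pairs}.

Let $\Phi$ be the average over $1\le s\le2$ of the indicator function of $[-sY,sY]^n$. On $C_\kappa$ define $h_\kappa=L^{-C}\Phi\cdot(w(\beta_\kappa)-1)$, with $C$ so large that $|h_\kappa|\le1$. By \eqref{eq:bessel} for the empty tuple and Cauchy's inequality, it suffices to prove
\begin{equation}\label{eq:A1}
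A_1:=\big\langle(\EE\,\nu_\kappa h_\kappa)^2\big\rangle\ll z^{-c}.
\end{equation}

\emph{Step 2: adding directions.} Let $\kk=(\kk',\kappa_j)$ have length $j\ge2$, and let $\theta$ be as in Lemma~\ref{lem:directions}. Let $M_\kk$ be the operator that averages over the translations by $(i-i')b_\kk\gamma_j^*$, where $0\le i,i'\le\theta^{j-1}Y/|b_\kk\gamma_j^*|$. It is self-adjoint on $\ell^2(C_\kk)$, with $0\le M_\kk\le1$. Define $h_\kk=M_\kk h_{\kk'}$ on $C_\kk$. By induction on $j\ge1$,
\begin{equation}\label{eq:lip}
h_\kk(\alpha+y)-h_\kk(\alpha)\ll\frac{|y|}{\theta^{j-1}Y}\qquad(y\in\ZZ b_\kk\gamma_i^*,\ 1\le i\le j).
\end{equation}
With $\kk$ of length $j$ and $\kk'$ of length $j-1$, put
\[
E_j=\EE_\kk\langle\nu_\kk h_\kk^2\rangle,\qquad A_j=\EE_{\kk'}\big\langle\nu_{\kk'}(\EE_\kappa\nu_\kappa h_{\kk',\kappa})^2\big\rangle.
\]
Since $M_\kk^2\le M_\kk$, Cauchy's inequality gives
\begin{equation}\label{eq:EA}
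E_j\le\EE_\kk\langle\nu_\kk h_{\kk'}h_\kk\rangle\ll A_j^{1/2}\qquad(2\le j<2n).
\end{equation}
Next, expand the square in $A_j$ and write $\kk''=(\kk',\kappa,\kappa')$. By Lemma~\ref{lem:pairs},
\[
A_j=\EE\langle\nu_{\kk''}h_{\kk',\kappa}h_{\kk',\kappa'}\rangle+O(z^{-1/2}).
\]
By \eqref{eq:lip}, applying $M_{\kk''}$ to the last factor changes it by $O(\theta)$. Moving $M_{\kk''}$ to the other factor turns that factor into $h_{\kk''}$. Therefore
\begin{equation}\label{eq:AE}
A_j\ll E_{j+1}^{1/2}+\theta\qquad(1\le j<2n).
\end{equation}
By \eqref{eq:EA} and \eqref{eq:AE}, the bound \eqref{eq:A1} will follow from $E_{2n}\ll z^{-c}$.

\emph{Step 3: sums over cells stay small.} Let $\UU_\kk$ be the supremum of $|\langle\nu_\kk h_\kk\ONE_{\CC'}\rangle|$ over all cells $\CC'$. We first show that $\UU_\kappa\ll1/z$. By the definition of $\Phi$, it suffices to sum $w(\beta_\kappa)-1$ over $C_\kappa\cap\CC'$ for a cell $\CC'\subset[-2Y,2Y]^n$.

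Write $\gamma\alpha=a+b(i+\beta)$ with $0<a<b$, $i\in\ZZ$ and $\beta\in\MM$. The conditions on $\alpha$ say that $i+\beta$ lies in a convex set of size $O(H)$ and in a class modulo the modulus of $\CC'$, and that $i$ lies in a class modulo $\Norm\gamma$ depending on $\beta$. We replace the last condition by the factor $1/\Norm\gamma$, which changes the number of $i$ by $O(1)$ for each $\beta$. For each $i$ we then apply Proposition~\ref{prop:weight}(iii). The sum is $O(H^nT^{-n}/z)=O(Y^nb^{-n}/z)$, as claimed.

Translates of cells are cells, so $\UU_{\kk',\kappa}\le\sup_{\CC'}|\langle\nu_{\kk'}\nu_\kappa h_{\kk'}\ONE_{\CC'}\rangle|$. Put $N=z^{1/100}$. Cells of modulus above $N$ give $O(1/N)$. For the others, rounding the corners to multiples of $Y/N$ costs $O(1/N)$ and leaves $O(N^{3n+1})$ cells. Applying \eqref{eq:bessel} to each of them, we obtain
\[
\EE_\kappa\,\UU_{\kk',\kappa}\le\UU_{\kk'}+O(N^{-1}+N^{16}z^{-1/4}).
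\]
Hence $\EE\,\UU_\kk\ll z^{-1/100}$ for tuples of each length from $1$ to $2n$.

\emph{Step 4: conclusion.} Let $\kk$ have length $2n$. The tuples excluded in Lemma~\ref{lem:directions} contribute $O(z^{-c})$ to $E_{2n}$. For any other tuple, let $r'\le1/\theta$ be the index in that lemma. Every $y\in r'b_\kk\OO$ is a sum of vectors $y_i\in\ZZ b_\kk\gamma_i^*$ with $|y_i|\ll|y|/\theta+Y^{1/2}$. Indeed, we may reduce the last $n$ coefficients modulo $\det(\gamma_1^*,\dots,\gamma_n^*)$ and find the first $n$ by Cramer's rule.

By \eqref{eq:lip}, the function $h_\kk$ thus varies by $O(\theta)$ on the intersection of $C_\kk$ with a cell $\CC'$ of modulus $r'$ and side $\theta^{2n+1}Y$. For such a cell, $\langle\nu_\kk\ONE_{\CC'}\rangle\gg\theta^{(2n+2)n}\ge\theta^{60}$. So $|h_\kk|\ll\theta+\theta^{-60}\UU_\kk$ everywhere on $C_\kk$. As $|h_\kk|\le1$, we conclude that
\[
E_{2n}\ll z^{-c}+\theta+\theta^{-60}z^{-1/100}\ll z^{-c}.\qedhere
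\]
\end{proof}

\subsection{The character sums}\label{ss:char}
Let $\CC$ be the cell in \eqref{eq:I}, of modulus $r$. For $\beta\in\MM$ put
\[
\mathcal S(\beta)=\sum_{\gamma\in\Gamma}\ \sum_{b\in\mathcal B}\ \sum_{\substack{a\in\ZZ,\ (a,b)=1\\(a+b\beta)/\gamma\in\CC}}f\Big(\frac{a+b\beta}\gamma\Big).
\]
The sum is empty unless $|\beta|\ll H$. In it, $|a|\ll BH$, and $a$ lies in one class modulo $\Norm\gamma$ for given $\gamma$ and $b$. So trivially $\mathcal S(\beta)\ll B^2H$.

\begin{prop}\label{prop:char}
Suppose that $w(\beta)D(\beta)\ne0$ and that the squarefull part of $D(\beta)$ is at most $Z$. Then $\mathcal S(\beta)\ll B^2Hz^{-c}$.
\end{prop}

The proof combines the differencing used by Graham and Ringrose \cite{GR} with Burgess's method in two dimensions. For the latter with prime moduli, compare \cite{AS}.

\begin{proof}
\emph{Step 1: reduction to a character.} We discard the $O(1)$ elements $\gamma$ with $\Norm\gamma\mid D(\beta)$. Let $x=a+b\beta=\gamma\alpha$. Since $\gamma\equiv1\bmod8$ is totally positive, quadratic reciprocity gives
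\[
f(x)=f(\gamma)f(\alpha)\prod_{\rho\in\Sigma}\leg{\rho\alpha\cdot\rho^{-1}\alpha}{\gamma}.
\]
We have $\rho\gamma\cdot\rho\alpha\equiv b(\rho\beta-\beta)\bmod\gamma$, and similarly for $\rho^{-1}$. The factor $b$ occurs twice in each symbol, so $f(\alpha)=\pm f(x)$ with a sign depending only on $\gamma$ and $\beta$. We evaluate $f(x)$ by Lemma~\ref{lem:plane}.

Let $q$ be the product of all prime factors of $D(\beta)/D_0$ above $Z$, together with just enough prime factors of $D_0$ to ensure that
\[
H^{3/2}\le q\ll H^{3/2}Z\quad\text{if }|\Sigma|=1,\qquad H^4\le q\ll H^4Z^2\quad\text{if }|\Sigma|=2.
\]
Proposition~\ref{prop:weight}(ii) makes this possible. Each prime factor of $q$ divides $D(\beta)$ exactly once. So there is an ideal $\qq\mid\DD(\beta)$ with $\OO/\qq=\ZZ/q$, and $\chi=\leg{\cdot}{\qq}$ is the Jacobi symbol modulo $q$. The other prime factors of $D(\beta)$ are $O(Z)$, and we group them into $O(1)$ squarefree products $q_i\le Z^3$. Then $\leg{x}{\DD(\beta)}$ is $\chi(x)$ times a product of functions with periods $q_i$.

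\emph{Step 2: differencing.} Let $q_1,\dots,q_s\le Z^3$ be any integers prime to $q$, with $1\le s\ll1$. Let $\psi_i$ be a function on $P=\ZZ+\ZZ\beta$ with $|\psi_i|\le1$ and period $q_i$, and put $\Psi=\chi\prod\psi_i$. Below, all $h_i$ and $h_i^{0},h_i^1$ are independent and uniform in $[1,Z]\cap\ZZ$. Let $x,y\in P$, with $y$ prime to $\qq$. The value of $\psi_i$ at $x+y\sum_jq_jh_j$ does not depend on $h_i$. So $s$ applications of Cauchy's inequality give
\begin{equation}\label{eq:vdc}
\Big|\EE_h\Psi\Big(x+y\sum_iq_ih_i\Big)\Big|^{2^s}\le\TT(x/y),
\end{equation}
where $x/y$ is taken modulo $\qq$ and
\[
\TT(v)=\EE_{h^0,h^1}\prod_{\omega\in\{0,1\}^s}\chi\Big(v+\sum_iq_ih_i^{\omega_i}\Big)\ge0.
\]
The function $\TT$ does not depend on the $\psi_i$. We claim that, with $l=5k$,
\begin{equation}\label{eq:weil}
\sum_{v\bmod q}\TT(v)^{2l}\ll q^{1/2}.
\end{equation}

On expanding, we obtain an average of sums $\sum_v\chi(\prod_j(v+j))$, where $j$ runs over the vertices of $2l$ independent cubes. Since $q$ has $O(1)$ prime factors, Weil's bound gives $O(q^{1/2})$ unless, modulo some $p\mid q$, every vertex coincides with another. In that event, either at least $l$ cubes have a vertex coinciding with another vertex of the same or an earlier cube, or the same holds with ``later'' in place of ``earlier''. Given the other cubes, a cube has such a coincidence with probability $O(1/Z)$, since $p>Z$ and $p\nmid q_i$. The event therefore has probability $O(Z^{-l})=O(1/q)$. This proves \eqref{eq:weil}.

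Let $P_\gamma=P\cap\gamma\OO$, which has index $\Norm\gamma$ in $P$. The conditions $B<b\le2B$ and $x/\gamma\in\CC$ say that $x\in P_\gamma$, that $x$ lies in a class modulo $r$, and that $(a,b)$ lies in a convex subset $\Omega_\gamma$ of a fixed rectangle $\Omega=\{|a|\ll BH,\ B<b\le2B\}$. We include $r$ among the periods $q_i$, which also accounts for the sign in Lemma~\ref{lem:plane}. We will use shifts $y=a_1+b_1\beta\in P_\gamma$ with
\begin{equation}\label{eq:shift}
0<a_1\le BH/Z^5,\qquad0\le b_1\le B/Z^5.
\end{equation}
When $\Omega$ is rescaled to a unit square, the vector $y\sum q_ih_i$ has length $O(1/Z)$, and $P_\gamma$ has a fundamental domain of diameter $O(1/B)$. Translation by this vector therefore changes a sum of bounded terms over $P_\gamma\cap\Omega_\gamma$ by $O(B^2HT^{-n}/Z)$.

\emph{Step 3: the case $|\Sigma|=1$.} The $b$ that are not prime to $q$ contribute $O(B^2H/Z)$. For the others, fix $\gamma$ and $b$ and take $y=b\Norm\gamma$, so that $\leg ab$ is unchanged by the shifts. As $a$ varies, the residues $x/y$ are distinct, since $BH=o(q)$. By \eqref{eq:vdc}, \eqref{eq:weil} and H\"older's inequality, the shifted sum over $a$ is
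\[
\ll\frac{BH}{T^n}\Big(\frac{q^{1/2}T^n}{BH}\Big)^{1/(2^{s+1}l)}\ll\frac{BH^{1-c}}{T^n}.
\]
This is sufficient.

\emph{Step 4: the case $|\Sigma|=2$.} Now the factor $\leg ab^{10}$ equals $1$. Having applied Lemma~\ref{lem:plane}, we may drop the condition $(a,b)=1$ at a cost of $O(B^2HL/z)$. We detect $b\in\mathcal B$ by summing $\mu(d)$ over the $z$-smooth divisors $d$ of $b$. For $d\le Z$ we treat the condition $d\mid b$ as one more periodic factor. It then suffices to prove
\begin{equation}\label{eq:goal}
\sum_\gamma\Big|\sum_{x\in P_\gamma\cap\Omega_\gamma}\Psi_\gamma(x)\Big|\ll B^2H^{1-c_0}
\end{equation}
for some $0<c_0\le1/k$, whenever the $\Psi_\gamma$ are as in Step~2 with periods independent of $\gamma$. Indeed, we use \eqref{eq:goal} for $d\le H^{c_0/2}$ and the trivial bound $O(B^2H/d)$ for larger $d$. By Rankin's trick, the sum of $1/d$ over the larger squarefree $z$-smooth $d$ is at most
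\[
H^{-c_0/(2\log z)}\prod_{p\le z}(1+3/p)\ll z^{-c}.
\]

For each $\gamma$ we average over all $y\in P_\gamma$ that satisfy \eqref{eq:shift}, have $b_1\ge1$ and $(a_1,b_1)=1$, and are prime to $\qq$. There are $\asymp B^2HT^{-5}Z^{-10}$ of them. For each $y$ we may discard the $O(B)$ elements $x\in\QQ y$. Let $\mathcal W$ be the set of the remaining triples $(\gamma,x,y)$ with $x\in P_\gamma\cap\Omega$. Its size $W$ satisfies
\[
W\gg B^4H^2T^{-5}Z^{-11}=H^2T^{1/5}Z^{-11}.
\]
Let $E$ be the number of pairs of triples in $\mathcal W$ with $x/y\equiv x'/y'\bmod\qq$. In Step~5 we show that $E\ll W$. Granting this, Cauchy's inequality and \eqref{eq:weil} give
\[
\frac1W\sum_{\mathcal W}\TT(x/y)^l\ll\frac{E^{1/2}q^{1/4}}W\ll\big(Z^{12}T^{-1/5}\big)^{1/2}\ll Z^{-1}.
\]
Together with \eqref{eq:vdc} and H\"older's inequality, this proves \eqref{eq:goal}.

\emph{Step 5: the bound for $E$.} Each $x$ is divisible by $O(1)$ elements of $\Gamma$, so it suffices to count the quadruples
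\[
x=a+b\beta,\quad y=a_1+b_1\beta,\quad x'=a_2+b_2\beta,\quad y'=a_3+b_3\beta.
\]
To each of them we attach the polynomial
\[
A(X)=(a+bX)(a_3+b_3X)-(a_2+b_2X)(a_1+b_1X)\in\ZZ[X],
\]
which satisfies $A(\beta)\in\qq$. If $A=0$, then $y'\in\QQ y$, because $x\notin\QQ y$. By primitivity $y'=y$, and hence $x'=x$. These quadruples contribute $O(W)$.

Next we count the possible $A$. Let $\xi\in P\cap\qq$ and $\pp\mid\qq$. Then $\pp\mid\beta-\rho\beta$ for some $\rho\in\Sigma$, so $\pp$ divides both $\xi$ and $\rho\xi$. It follows that $q^2\mid\Norm\xi$. Hence $\xi=0$ or $|\xi|\gg q^{2/5}\ge H^{8/5}$. The coefficient of $X^2$ in $A$ has $O(B^2)$ values. Once it is fixed, $A$ is determined by $A(\beta)$, which lies in a coset of $P\cap\qq$ and in a plane disc of radius $O(B^2H^2)$. So there are $O(B^6H^{4/5})$ possible polynomials.

Finally, fix $A\ne0$. It suffices to count the triples $x,y,y'$, since they determine $x'$. We have
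\[
b_1^2A(-a_1/b_1)=(ab_1-ba_1)(a_3b_1-b_3a_1),
\]
and the first factor on the right is non-zero. If the left side is non-zero, then each of the $O(B^4H)$ choices of $y,b,b_3$ leaves $O(H^\epsilon)$ choices of $a,a_3$. If it is zero, then there are at most two choices of $y$, we have $y'=y$, and there are $O(B^2H)$ choices of $x$. Altogether,
\[
E\ll W+B^{10}H^{9/5+\epsilon}\ll W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeI}]
Proposition~\ref{prop:sample} with $g=f\ONE_\CC$ gives
\[
\sum_{\alpha\in\CC}f(\alpha)=\varrho\sum_{\beta\in\MM}w(\beta)\mathcal S(\beta)+O(Y^nz^{-c}).
\]
We use the trivial bound for the exceptional $\beta$ of Lemma~\ref{lem:generic}, with $\epsilon_0=1/k$, and Proposition~\ref{prop:char} for the others. By \eqref{eq:rho}, the first term on the right is
\[
\ll T^{-n}B^{n-2}\cdot H^{n-1}\cdot B^2Hz^{-c}=Y^nz^{-c}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}

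\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Sigma_0$ contain one element from each of the $m$ pairs $\{\sigma,\sigma^{-1}\}$ with $\sigma^2\ne1$. For $\pp$ above $p\in S$, Lemma~\ref{lem:spin}(i) gives
\[
\ONE_{F_\pm}(p)=\ONE_{R_\pm}(p)\prod_{\rho\in\Sigma_0}\frac{1+\spin(\pp,\rho)}2
=2^{-m}\sum_{\Sigma\subseteq\Sigma_0}\ONE_{R_\pm}(p)\prod_{\rho\in\Sigma}\spin(\pp,\rho).
\]
Sum this over $\Norm\pp\le X$. Only $O(X^{1/2})$ prime ideals of norm at most $X$ do not lie above $S$. So by Propositions~\ref{prop:cheb}, \ref{prop:sieve} and \ref{prop:cond}, each non-empty $\Sigma$ contributes $o(X/\log X)$. Hence
\[
d(F_\pm|S_\pm)=2^{-m}d(R_\pm|S_\pm)=\frac{s_\pm}{2^{n-1+m+t}}.
\]
Averaging over the two signs gives $d(F|S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
If $m>0$, then $G=\langle\sigma\rangle$ has order $3$, $4$ or $5$, and we may take $\Sigma_0=\{\sigma\}$ or $\{\sigma,\sigma^2\}$. Each element of $\Sigma_0$ generates $G$. So Theorem~\ref{thm:typeI} covers every non-empty $\Sigma\subseteq\Sigma_0$, and it replaces Proposition~\ref{prop:cond} in the proof above.

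It remains to check the table. For $n=3$ and $n=5$ we use Proposition~\ref{prop:cyclic}. If $G$ is cyclic of order $2$ or $4$, its only involution lies in an inertia group. So $t=1$ by Lemma~\ref{lem:genus}, and every $u$ is balanced. For $n=2$ we have $u^*u=\#u$, so $s_+=s_-=2$. For $n=4$ and $u=\sum u_i\sigma^i$ we have
\[
u^*u=\#u+(u_0+u_2)(u_1+u_3)(\sigma+\sigma^{-1}),
\]
so $s_+=4$ and $s_-=8$.

If $G=(\ZZ/2)^2$, then $K$ is its own narrow genus field, so it is generated by the square roots of two positive prime discriminants. Thus $t=2$, each inertia group contains at most one involution, and exactly one involution $\tau$ lies in none. Here $u^*u=\#u$, and $u$ is balanced when it contains an even number of the two cosets of $\langle\tau\rangle$. There are six such $u$ of even size and four of odd size.
\end{proof}

\end{document}
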